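\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Short Proof of Linearized Stability]{A Short Proof of the Linearized
Stability of Non-Isolated Equilibria in Interpolation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matioc and Walker recently proved that normally stable equilibria of
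$u'=A(u)u+f(u)$ are stable in general interpolation spaces, and that nearby
solutions converge exponentially to an equilibrium. We give a short proof of this
theorem and of its time-weighted version. It consists of one estimate on a fixed
time interval and an iteration that updates the reference equilibrium. Their
additional hypothesis on the spectral projection is not needed, and the manifold of
equilibria need only be of class ${\rm C}^1$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns the long-time behavior of solutions to the quasilinear parabolic
problem
\begin{equation}\label{CP}
u'=A(u)u+f(u),\quad t>0,\qquad u(0)=u^0,
\end{equation}
when $u^0$ is close to an equilibrium $u_*$ lying on a manifold of equilibria.

An equilibrium whose linearization has negative spectral bound attracts all nearby
solutions, see \cite{Henry,L95} and, for the setting used here, \cite{MW20,MSW25}.
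On a manifold of equilibria the linearization has a kernel, and one can only expect
convergence to some equilibrium near $u_*$. This holds if $u_*$ is \emph{normally
stable}: the kernel is the tangent space of the manifold, the eigenvalue $0$ is
semi-simple, and all other spectral values have negative real part. The classical
route to such results is invariant manifold theory \cite{Aul84,Henry,L95}.

Pr\"uss, Simonett, and Zacher \cite{PSZa,PSZb} gave a direct proof under maximal
regularity. They write the manifold as a graph over the kernel and transform
\eqref{CP} into a coupled system, the normal form. Cellarosi, Dutta, and
Mazzone~\cite{CDM25} used the normal form for semilinear equations. Matioc and
Walker~\cite{MW26} carried it over to quasilinear problems in arbitrary admissible
interpolation spaces, where maximal regularity is not available. Their proof, the
only one we know in this generality, controls an evolution operator for the stable
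component on the whole half-line, through a continuation argument for the H\"older
norms of both components. It also needs an extra hypothesis, recalled in
Remark~\ref{R1}.

We prove their results without the normal form, working on a single time interval
$[0,\tau]$. Let $L$ be the linearization at $u_*$ and $P$ the spectral projection
onto its kernel. If $\bar u$ is any equilibrium near $u_*$ and $w=u^0-\bar u$, then
$u(\tau)-\bar u$ equals $e^{\tau L}w$ up to an error that is small relative to $w$.
Moving $\bar u$ along the manifold by approximately $Pw$ leaves the difference
$(e^{\tau L}-P)w$, and $e^{\tau L}-P$ is a contraction in a suitable norm. Repeating
this step gives global existence, stability, and convergence at once.

The idea of choosing a new reference equilibrium on each time interval is not ours.
\v{S}e\v{s}um \cite[Section~3]{Ses06} used it for the Ricci flow, following Cheeger
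and Tian~\cite{CT94}, and it goes back at least to the work of Allard and Almgren
\cite{AA81} on tangent cones. Likewise, our Lemma~\ref{L1} is a weak form of the
differentiable dependence on initial values stated in \cite{Am93} (see
\cite[Remark~1.2~(iii)]{MW20}). We prove it directly and do not use that result. Our
contribution is to show that these two simple ingredients yield the theorems of
\cite{MW26}, under weaker hypotheses.\medskip

We adopt the framework of \cite{MW26}. Let $E_1\hookrightarrow E_0$ be a densely
injected couple of real or complex Banach spaces. For $\theta\in(0,1)$ let
$E_\theta:=(E_0,E_1)_\theta$, where $(\cdot,\cdot)_\theta$ is any admissible
interpolation functor of exponent $\theta$ \cite[I.Section~2.11]{LQPP}, and write
$\|\cdot\|_\theta$ for the norm of $E_\theta$. The set $\kH(E_1,E_0)$ consists of
those operators in $\kL(E_1,E_0)$ that generate a strongly continuous analytic
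semigroup on $E_0$. Given an open set $O_\beta\subset E_\beta$, we put
$O_\theta:=O_\beta\cap E_\theta$ for $\theta>\beta$.

\subsection*{Linearized Stability of Non-Isolated Equilibria}

Suppose first that
\begin{equation}\label{A}
0<\gamma\le\beta<\alpha<1,\qquad
(A,f)\in{\rm C}^1\big(O_\beta,\kH(E_1,E_0)\times E_\gamma\big).
\end{equation}
Well-posedness is then due to Amann \cite{Am93}; a full proof is in
\cite[Theorem~1.1]{MW20}.

\begin{thm}\label{T1}
Under \eqref{A}, every $u^0\in O_\alpha$ determines a unique maximal solution
\begin{equation}\label{reg}
\begin{aligned}
u(\cdot;u^0)\in{}&{\rm C}\big([0,t^+),O_\alpha\big)
\cap{\rm C}^{\alpha-\beta}\big([0,t^+),E_\beta\big)\\
&\cap{\rm C}\big((0,t^+),E_1\big)\cap{\rm C}^1\big((0,t^+),E_0\big)
\end{aligned}
\end{equation}
of \eqref{CP}, with $t^+=t^+(u^0)\in(0,\infty]$. These solutions form a semiflow on
$O_\alpha$.
\end{thm}

Let $\kE:=\{u\in O_1:A(u)u+f(u)=0\}$ and fix $u_*\in\kE$. The linearization at $u_*$
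is
\[
L:=A(u_*)+B,\qquad B:=(\partial A(u_*)[\cdot])u_*+\partial f(u_*).
\]
Since $B\in\kL(E_\beta,E_0)$ is of lower order, $L\in\kH(E_1,E_0)$ by
\cite[I.Theorem~1.3.1]{LQPP}. We assume normal stability in the following form.
There are an open neighborhood $U$ of $0$ in $\R^m$ and $\Psi\in{\rm C}^1(U,E_1)$
with
\begin{subequations}\label{N}
\begin{equation}\label{N1}
\Psi(U)\subset\kE,\qquad\Psi(0)=u_*,\qquad{\rm rg}(\partial\Psi(0))=\ker(L),
\end{equation}
the range of $L$ is closed, and
\begin{equation}\label{N2}
E_0=\ker(L)\oplus{\rm rg}(L),\qquad
\sigma(L)\setminus\{0\}\subset[{\rm Re}\,z<0].
\end{equation}
\end{subequations}
Then $0$ is not an accumulation point of $\sigma(L)$, the projection $P$ onto
$\ker(L)$ along ${\rm rg}(L)$ is the associated spectral projection
\cite[Appendix~A]{L95}, and
\[
-\omega_0:=\sup\big\{{\rm Re}\,z:z\in\sigma(L)\setminus\{0\}\big\}<0.
\]

\begin{thm}\label{MT1}
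If \eqref{A} and \eqref{N} hold, then $u_*$ is stable in $E_\alpha$. For every
$\omega\in(0,\omega_0)$ there are $\delta>0$ and $K\ge1$ with the following
property. If $u^0\in\bB_{E_\alpha}(u_*,\delta)$, then $t^+(u^0)=\infty$, and there
is a unique $\hat u_*\in\kE$ with
\begin{equation}\label{exp}
\|u(t;u^0)-\hat u_*\|_\alpha\le Ke^{-\omega t}\|u^0-u_*\|_\alpha,\qquad t\ge0.
\end{equation}
Moreover, $\|\hat u_*-u_*\|_1\le K\|u^0-u_*\|_\alpha$.
\end{thm}

The proof occupies Section~\ref{S2}.

\begin{rem}\label{R1}
Theorem~\ref{MT1} contains \cite[Theorem~1.3]{MW26}. There $\Psi$ is of class
${\rm C}^2$ (or ${\rm C}^{1+\vartheta}$ with $\vartheta>0$, see
\cite[Remark~1.4]{MW26}), and a further hypothesis \cite[(1.10)]{MW26} is imposed in
order to have, for some $\zeta<1$,
\begin{equation}\label{extra}
\|P[A(x)-A(u_*)]y\|_1\le C\|x-u_*\|_\beta\|y\|_\zeta,\qquad x\in O_\beta,\ y\in E_1.
\end{equation}
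We can do without \eqref{extra} because the error term in our proof contains
$A(u)-A(u_*)$ applied only to a solution of the \emph{linear} equation, whose
$E_1$-norm is integrable in time. Section~\ref{S4} shows that \eqref{extra} does not
follow from the other hypotheses.
\end{rem}

\subsection*{Linearized Stability in Time-Weighted Spaces}

The second setting of \cite{MW26} admits semilinear terms that are not defined on the
phase space. In place of \eqref{A}, let
\begin{subequations}\label{H}
\begin{gather}
0<\gamma<\beta<\alpha<\xi<1,\qquad q\ge1,\qquad q(\xi-\alpha)\le1+\gamma-\alpha,
\label{H1}\\
A\in{\rm C}^1\big(O_\beta,\kH(E_1,E_0)\big),\qquad f\in{\rm C}^1(O_\xi,E_\gamma).
\label{H2}
\end{gather}
The last inequality in \eqref{H1} is the condition $\alpha\ge\alpha_{\rm crit}$ of
\cite{MW26}. For every $R>0$ and $x,y\in O_\xi\cap\bar\bB_{E_\beta}(0,R)$, let
\begin{equation}\label{H3}
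\begin{aligned}
\|f(x)-f(y)\|_\gamma\le{}&C(R)\big[1+\|x\|_\xi^{q-1}+\|y\|_\xi^{q-1}\big]\\
&\times\big[(1+\|x\|_\xi+\|y\|_\xi)\|x-y\|_\beta+\|x-y\|_\xi\big].
\end{aligned}
\end{equation}
Finally, suppose that there are interpolation functors $\{\cdot,\cdot\}_\theta$ of
the indicated exponents such that, with equivalent norms,
\begin{equation}\label{H4}
E_\alpha=\{E_0,E_\xi\}_{\alpha/\xi},\qquad
E_\gamma=\{E_0,E_\eta\}_{\gamma/\eta},\quad\eta\in\{\alpha,\beta,\xi\}.
\end{equation}
\end{subequations}
The corresponding well-posedness result comes from \cite{MWtw,MRW25}, see also
\cite[Theorem~1.2]{MSW25}.

\begin{thm}\label{T2}
Under \eqref{H}, every $u^0\in O_\alpha$ determines a unique maximal solution of
\eqref{CP} that satisfies \eqref{reg} and $t^{\xi-\alpha}\|u(t;u^0)\|_\xi\to0$ as
$t\to0$. These solutions form a semiflow on $O_\alpha$.
\end{thm}

Now $B\in\kL(E_\xi,E_0)$, so that again $L\in\kH(E_1,E_0)$. The next result contains
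\cite[Theorem~1.6]{MW26} and is proved in Section~\ref{S3}.

\begin{thm}\label{MT2}
If \eqref{H} and \eqref{N} hold, then all assertions of Theorem~\ref{MT1} remain
true, and \eqref{exp} improves to
\[
\|u(t;u^0)-\hat u_*\|_\alpha+t^{\xi-\alpha}\|u(t;u^0)-\hat u_*\|_\xi
\le Ke^{-\omega t}\|u^0-u_*\|_\alpha,\qquad t>0.
\]
\end{thm}

\section{Proof of Theorem~\ref{MT1}}\label{S2}

We use three standard facts. The first two concern a bounded time interval and do not
involve \eqref{N}.\medskip

\noindent{\bf (a)} \emph{Local existence.} There are $\tau,\rho\in(0,1)$, $c>0$, and
an open $E_\alpha$-ball $V\subset O_\alpha$ centered at $u_*$ such that, for
$v,\bar v\in V$ and $s,t\in[0,\tau]$, we have $t^+(v)>\tau$ and
\begin{align}
\|u(t;v)-u(t;\bar v)\|_\alpha&\le c\|v-\bar v\|_\alpha,\label{lip}\\
\|A(u(t;v))-A(u(s;v))\|_{\kL(E_1,E_0)}&\le c|t-s|^\rho.\label{hol}
\end{align}
This is \cite[Proposition~2.1]{MW20}, the local result behind Theorem~\ref{T1}. The
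bound \eqref{hol} is displayed in its proof, where it holds for all functions in the
set on which the contraction argument is run.\medskip

\noindent{\bf (b)} \emph{Linear equations.} There are $\ve_0,C>0$ such that every
$\kA:[0,\tau]\to\kL(E_1,E_0)$ with
\[
\|\kA(t)-L\|_{\kL(E_1,E_0)}\le\ve_0,\qquad
\|\kA(t)-\kA(s)\|_{\kL(E_1,E_0)}\le c|t-s|^\rho
\]
has an evolution operator with
$\|U_\kA(t,s)\|_{\kL(E_0,E_\alpha)}\le C(t-s)^{-\alpha}$, see
\cite[I.Theorem~1.3.1, II.Theorem~5.1.1, II.Lemma~5.1.3]{LQPP}. Let
$d\in{\rm C}([0,\tau],E_0)\cap{\rm C}((0,\tau],E_1)\cap{\rm C}^1((0,\tau],E_0)$ solve
$d'=\kA d+g$, $d(0)=0$, with $g\in L_1((0,\tau),E_0)$. The variation-of-constants
formula \cite[II.Remarks~2.1.2]{LQPP} then gives
\begin{equation}\label{voc}
\|d(\tau)\|_\alpha\le C\int_0^\tau(\tau-s)^{-\alpha}\|g(s)\|_0\,\rd s.
\end{equation}

\noindent{\bf (c)} \emph{The semigroup.} For each $\bar\omega<\omega_0$ there is
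$C>0$ with
\begin{equation}\label{sg}
\|e^{sL}\|_{\kL(E_\alpha,E_1)}\le Cs^{\alpha-1},\qquad
\|e^{tL}-P\|_{\kL(E_\alpha)}\le Ce^{-\bar\omega t}
\end{equation}
for $0<s\le\tau$ and $t\ge0$. The first estimate follows by interpolation from
analyticity. The second holds in $\kL(E_0)$ because $e^{tL}-P=e^{tL}(1-P)$ and the
part of $L$ in ${\rm rg}(L)$ has spectral bound $-\omega_0$ \cite[Section~2.3]{L95}.
It holds in $\kL(E_1)$ because $L$ commutes with $e^{tL}-P$, and hence in
$\kL(E_\alpha)$ by interpolation.\medskip

The following lemma is the only place where we estimate solutions of \eqref{CP}.

\begin{lemma}\label{L1}
For every $\ve>0$ there is $r>0$ such that
\[
\|u(\tau;v)-\bar u-e^{\tau L}(v-\bar u)\|_\alpha\le\ve\|v-\bar u\|_\alpha
\]
for all $v\in\bB_{E_\alpha}(u_*,r)$ and $\bar u\in\kE\cap\bB_{E_1}(u_*,r)$.
\end{lemma}

\begin{proof}
Let $r$ be so small that $v,\bar u\in V$. We write $o(1)$ for quantities that tend to
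$0$ as $r\to0$, uniformly in $v$, $\bar u$, and $s\in(0,\tau]$. Put
\[
u:=u(\cdot;v),\qquad w:=u-\bar u,\qquad z(s):=e^{sL}(v-\bar u),\qquad
a:=\|v-\bar u\|_\alpha.
\]
Since $\bar u$ and $u_*$ are constant solutions, \eqref{lip} gives
\begin{equation}\label{small}
\|w(s)\|_\alpha\le ca,\qquad\|u(s)-u_*\|_\alpha\le cr.
\end{equation}
Set $F(x):=A(x)\bar u+f(x)$, so that $F(\bar u)=0$. Then $w'=A(u)w+F(u)$ and
$z'=(A(u_*)+B)z$. Hence $d:=w-z$ satisfies $d(0)=0$ and
\[
d'=(A(u)+B)d+g_1+g_2,
\]
where
\[
g_1:=[A(u)-A(u_*)]z,\qquad g_2:=F(u)-F(\bar u)-Bw.
\]
By \eqref{small} we have $\|A(u(s))-A(u_*)\|_{\kL(E_1,E_0)}=o(1)$, so \eqref{sg}
yields
\[
\|g_1(s)\|_0\le o(1)\,s^{\alpha-1}a.
\]
The derivative $\partial F(x)=(\partial A(x)[\cdot])\bar u+\partial f(x)$ tends to $B$
in $\kL(E_\beta,E_0)$ as $(x,\bar u)\to(u_*,u_*)$ in $E_\beta\times E_1$. The mean
value inequality and \eqref{small} therefore give
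\begin{equation}\label{g2}
\|g_2(s)\|_0\le o(1)\,\|w(s)\|_\beta\le o(1)\,a.
\end{equation}
For small $r$, the function $\kA:=A(u)+B=L+A(u)-A(u_*)$ meets the conditions of
{\bf (b)}, by \eqref{hol}. Thus \eqref{voc} implies
\[
\|d(\tau)\|_\alpha\le o(1)\,a\int_0^\tau(\tau-s)^{-\alpha}\big(s^{\alpha-1}+1\big)
\,\rd s=o(1)\,a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
Fix $0<\omega<\bar\omega<\omega_0$, and put $\lambda:=e^{-\omega\tau}$ and
$T:=e^{\tau L}-P$. As $T^n=e^{n\tau L}-P$ for $n\ge1$, it follows from \eqref{sg} that
\[
\tn{x}:=\sup_{n\ge0}e^{\bar\omega n\tau}\|T^nx\|_\alpha
\]
is an equivalent norm on $E_\alpha$. It satisfies
$\tn{Tx}\le e^{-\bar\omega\tau}\tn{x}$. By \eqref{N1} we can compose $P$ with a right
inverse of $\partial\Psi(0):\R^m\to\ker(L)$. This gives a real-linear map
$\Pi:E_\alpha\to\R^m$ and a constant $c_1$ with $\partial\Psi(0)\Pi=P$ and
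$|\Pi x|\le c_1\tn{x}$.\medskip

\noindent{\bf (i)} \emph{One step.} For $(v,p)$ near $(u_*,0)$ in
$E_\alpha\times\R^m$, define
\[
w:=v-\Psi(p),\qquad v^+:=u(\tau;v),\qquad p^+:=p+\Pi w.
\]
Since $\partial\Psi(0)(p^+-p)=Pw$, we have
\begin{align*}
v^+-\Psi(p^+)=Tw&+\big[u(\tau;v)-\Psi(p)-e^{\tau L}w\big]\\
&-\big[\Psi(p^+)-\Psi(p)-\partial\Psi(0)(p^+-p)\big].
\end{align*}
As $(p,w)\to0$, both brackets are $o(\tn{w})$ in $E_\alpha$: the first by
Lemma~\ref{L1} with $\bar u=\Psi(p)$, the second because $\Psi$ is of class
${\rm C}^1$. Since $e^{-\bar\omega\tau}<\lambda$, there is $r>0$ with
$\bar\bB_{\R^m}(0,r)\subset U$ such that $|p|\le r$ and $\tn{v-\Psi(p)}\le r$ imply
\begin{equation}\label{step}
v\in V,\qquad p^+\in U,\qquad\tn{v^+-\Psi(p^+)}\le\lambda\tn{v-\Psi(p)}.
\end{equation}

\noindent{\bf (ii)} \emph{Iteration.} Choose $\delta>0$ so small that, for
$u^0\in\bB_{E_\alpha}(u_*,\delta)$, the number $a:=\tn{u^0-u_*}$ satisfies $a\le r$
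and $c_1a\le(1-\lambda)r$. Start from $(v_0,p_0):=(u^0,0)$ and let
$(v_{n+1},p_{n+1}):=(v_n^+,p_n^+)$. By induction, \eqref{step} applies at every step
and gives
\[
\tn{v_n-\Psi(p_n)}\le\lambda^na\le r,\qquad|p_{n+1}-p_n|\le c_1\lambda^na,\qquad
|p_{n+1}|\le\frac{c_1a}{1-\lambda}\le r.
\]
All $v_n$ lie in $V$, so the semiflow property shows that $t^+(u^0)=\infty$ and
$v_n=u(n\tau;u^0)$. Moreover, $p_n$ converges to some $\hat p$ with $|\hat p|\le r$
and $|p_n-\hat p|\le c_1\lambda^na/(1-\lambda)$.

Put $\hat u_*:=\Psi(\hat p)\in\kE$. Then $\hat u_*\in V$, by \eqref{step} for the pair
$(\hat u_*,\hat p)$. As $\Psi$ is Lipschitz continuous on $\bar\bB_{\R^m}(0,r)$, we
obtain
\[
\|\hat u_*-u_*\|_1\le Ca,\qquad\|v_n-\hat u_*\|_\alpha\le C\lambda^na,
\]
with $C$ independent of $u^0$ and $n$. For $n\tau\le t\le(n+1)\tau$, estimate
\eqref{lip} now gives
\[
\|u(t;u^0)-\hat u_*\|_\alpha\le c\|v_n-\hat u_*\|_\alpha
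\le cCe^{\omega\tau}e^{-\omega t}a.
\]
This proves \eqref{exp}, which determines $\hat u_*$ as the limit of the solution.
Together with the bound on $\hat u_*-u_*$, it also shows that
$\sup_{t\ge0}\|u(t;u^0)-u_*\|_\alpha$ is at most a constant multiple of
$\|u^0-u_*\|_\alpha$. Hence $u_*$ is stable.
\end{proof}

\section{Proof of Theorem~\ref{MT2}}\label{S3}

Put $\mu:=\xi-\alpha$, so that $q\mu<1$ by \eqref{H1}. Under \eqref{H}, the local
existence result \cite[Proposition~2.1]{MSW25} provides {\bf (a)} together with
\begin{equation}\label{lipxi}
t^\mu\|u(t;v)-u(t;\bar v)\|_\xi\le c\|v-\bar v\|_\alpha,\qquad
0<t\le\tau,\quad v,\bar v\in V.
\end{equation}
Facts {\bf (b)} and {\bf (c)} are unchanged.

\begin{proof}[Proof of Theorem~\ref{MT2}]
We first check that Lemma~\ref{L1} still holds. In its proof, only \eqref{g2} has to
be replaced. With the notation used there, \eqref{lipxi} gives
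\[
\|w(s)\|_\xi\le cas^{-\mu},\qquad\|u(s)-u_*\|_\xi\le crs^{-\mu}.
\]
Write $g_2=[A(u)-A(\bar u)]\bar u+f(u)-f(\bar u)-Bw$. The last two bounds,
\eqref{small}, \eqref{H2}, and \eqref{H3} show that, for small $r$,
\[
\|g_2(s)\|_0\le Cs^{-q\mu}a,\qquad0<s\le\tau.
\]
Now fix $\sigma\in(0,\tau)$. As $r\to0$, we have $u(s)\to u_*$ in $E_\xi$ uniformly on
$[\sigma,\tau]$. The argument for \eqref{g2}, with $E_\xi$ in place of $E_\beta$,
therefore gives $\|g_2(s)\|_0\le o(1)\,a$ on $[\sigma,\tau]$. Consequently,
\[
\int_0^\tau(\tau-s)^{-\alpha}\|g_2(s)\|_0\,\rd s
\le Ca\int_0^\sigma(\tau-s)^{-\alpha}s^{-q\mu}\,\rd s+o(1)\,a.
\]
Choosing first $\sigma$ and then $r$ small proves Lemma~\ref{L1}.

The proof of Theorem~\ref{MT1} now applies word for word. Given
$\omega\in(0,\omega_0)$, we use it with a rate $\omega'\in(\omega,\omega_0)$ and
decrease $\delta$ so that $u(t;u^0)\in V$ for all $t\ge0$. For $t>0$ and
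$h:=\min\{t,\tau\}$, estimate \eqref{lipxi} yields
\begin{align*}
t^\mu\|u(t;u^0)-\hat u_*\|_\xi&\le c\,(t/h)^\mu\|u(t-h;u^0)-\hat u_*\|_\alpha\\
&\le C(1+t)^\mu e^{-\omega't}\|u^0-u_*\|_\alpha.
\end{align*}
The assertion follows since $\omega'>\omega$.
\end{proof}

\section{Example}\label{S4}

We conclude with a problem to which Theorem~\ref{MT1} applies although \eqref{extra}
fails. On $\bT=\R/2\pi\mathbb{Z}$ consider, for real-valued $u$,
\[
\partial_tu=(1+b(x)u)\,\partial_x^2u,\qquad b(x):=\sum_{k\ge1}k^{-2}\cos(2^kx).
\]
Take $E_\theta=H^{2\theta}(\bT)$, $1/4<\gamma=\beta<\alpha<1$, $f=0$, and
$A(u):=(1+bu)\partial_x^2$. Since $b$ is bounded and
$E_\beta\hookrightarrow L_\infty(\bT)$, the map $A:E_\beta\to\kL(E_1,E_0)$ is affine
and continuous. As $\kH(E_1,E_0)$ is open and contains $A(0)$, condition \eqref{A}
holds on a small ball $O_\beta$ around $u_*=0$. The equilibria in this ball are the
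constants, $L=\partial_x^2$, and $P$ is the integral mean. So \eqref{N} holds with
$\Psi(p)=p$ and $\omega_0=1$. By Theorem~\ref{MT1}, solutions with small initial
values in $H^{2\alpha}(\bT)$ converge to a constant at every exponential rate
$\omega<1$.

On the other hand, for a small constant $p\ne0$ and $y_k(x):=\cos(2^kx)$ we have
\[
P[A(p)-A(0)]y_k=-\frac{p\,4^k}{2k^2},\qquad\|y_k\|_\zeta\le C\,4^{k\zeta}.
\]
Letting $k\to\infty$ shows that \eqref{extra} is false for every $\zeta<1$.

\end{document}
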